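\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sym}{\operatorname{\mathbf{Sym}}}

\begin{document}

\title[Vertically symmetric alternating sign matrices]{Vertically symmetric alternating
sign matrices and a triangular determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and Riegler showed that a certain multivariate Laurent polynomial identity implies
a product formula for the number of vertically symmetric alternating sign matrices with a
prescribed second row. We give a short and self-contained proof of the product formula
without this hypothesis. It uses neither the six-vertex model nor a known determinant
evaluation: the binomial coefficients in the formula provide row operations that make the
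relevant matrix triangular. We also prove the Laurent polynomial identity, recently
established by Fischer and Reibnegger, by one further induction.
\end{abstract}

\maketitle

\section{Introduction}

A square matrix over $\{0,1,-1\}$ is an \emph{Alternating Sign Matrix} (ASM) if the
non-zero entries of every row and of every column read $1,-1,1,\ldots,-1,1$. The product
formula for their number was predicted by Mills, Robbins and Rumsey \cite{MRR} and proved
by Zeilberger \cite{Zei} and by Kuperberg \cite{Kup96}. Kuperberg's method, which is based
on the six-vertex model, later allowed him to count several symmetry classes as well
\cite{Kup02}.

One of these classes consists of the \emph{Vertically Symmetric Alternating Sign Matrices}
(VSASMs), that is, the ASMs all of whose rows are palindromes. Their order is odd, and
their first row has its $1$ in the center. The second row is thus the first one to offer a
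choice. We write $B_{n,i}$ for the number of VSASMs of order $2n+1$ whose second row has
its leftmost $1$ in column $i$. For example,
$$
\begin{pmatrix}
0&0&1&0&0\\ 0&1&-1&1&0\\ 1&-1&1&-1&1\\ 0&1&-1&1&0\\ 0&0&1&0&0
\end{pmatrix}
$$
is one of the two matrices counted by $B_{2,2}$. The following formula was conjectured by
Fischer \cite{Fis09}.

\begin{theorem}
\label{refined}
For $1\le i\le n$, we have
\begin{equation}
\label{formula}
B_{n,i}=\frac{\binom{2n+i-2}{2n-1}\binom{4n-i-1}{2n-1}}{\binom{4n-2}{2n-1}}
\prod_{j=1}^{n-1}\frac{(3j-1)(2j-1)!(6j-3)!}{(4j-2)!(4j-1)!}.
\end{equation}
\end{theorem}

Fischer and Riegler \cite{FRi} related \eqref{formula} to a problem about rational
functions. Put
$$
\sym f:=\sum_{\sigma\in\mathcal S_n}f(z_{\sigma(1)},\ldots,z_{\sigma(n)}),
\qquad
W_n:=\prod_{1\le p<q\le n}\frac{1-z_p+z_pz_q}{z_q-z_p}.
$$
For $s\ge0$, $t\ge1$ and $n=s+t-1$, let
$$
P_{s,t}:=W_n\prod_{i=1}^{s}z_i^{2s-2i-t+1}(1-z_i^{-1})^{i-1}
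\prod_{i=s+1}^{n}z_i^{2i-2s-t}(1-z_i^{-1})^{s},
\qquad R_{s,t}:=\sym P_{s,t}.
$$
The next statement is their Conjecture~1.1.

\begin{theorem}
\label{inversion}
If $s\le t$, then $R_{s,t}$ does not change when any one of the variables $z_i$ is
replaced by $z_i^{-1}$.
\end{theorem}

Their main result \cite[Theorem~1.2]{FRi} says that \eqref{formula} holds if, for all
$1\le s\le t$, the function $R_{s,t}$ is invariant under inverting all variables at once.
Its proof involves inverse difference operators and a linear equation system, whose rank
is found from Andrews' enumeration of descending plane partitions \cite{And}. Their second
result \cite[Theorem~1.3]{FRi} reduces the hypothesis to the cases $t=s$ and $t=s+1$.
Theorems~\ref{refined} and~\ref{inversion} give the conclusions of these two results
unconditionally, and therefore contain them.

Both theorems are known. Theorem~\ref{refined} was first proved by Fischer and Saikia
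\cite{FSa}. They combine Tsuchiya's determinant and Kuperberg's Pfaffian for two
six-vertex partition functions \cite{Tsu,Kup02}, Okada's evaluation of both as a
symplectic character \cite{Oka}, and a refined enumeration of off-diagonally symmetric
ASMs due to Razumov and Stroganov \cite{RS}. Theorem~\ref{inversion} was proved by Fischer
and Reibnegger \cite{FRe}. Together with \cite{FRi}, this gives a second proof of
\eqref{formula}.

The purpose of this paper is to give simpler proofs. Apart from the usual translation of
ASMs into monotone triangles, we need only elementary properties of determinants and the
Chu--Vandermonde summation. The new step in the proof of Theorem~\ref{refined} is a family
of linear functionals, read off from the right-hand side of \eqref{formula}, that turns a
determinant counting monotone triangles into a triangular one. Its first $n-1$ diagonal
entries are the factors of the product over $j$, and the last one accounts for the
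dependence on $i$. In particular, the total number of VSASMs is obtained along the way.
For Theorem~\ref{inversion} we express $R_{s,t}$ as a determinant, as is done in
\cite{FRe}. We choose different columns, so that an induction on $s$ suffices, and the
explicit binomial expansions in \cite{FRe} are replaced by the fact that
$(z^2-z+1)^3/(z^2-z)^2$ is invariant under $z\mapsto z^{-1}$.

In Section~\ref{mt} we express the numbers $B_{n,i}$ by a symmetrizer, and in
Section~\ref{det} we convert the symmetrizer into determinants. These two sections adapt
known arguments, which are credited there and given in full. The functionals are
introduced in Section~\ref{functionals}, and Theorem~\ref{refined} is deduced in
Section~\ref{proof1}. Section~\ref{proof2}, which depends on Section~\ref{det} only,
contains the proof of Theorem~\ref{inversion}. In the last section we compare our argument
with the approach in \cite{FRi}.

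\section{Monotone triangles and a symmetrizer for \texorpdfstring{$B_{n,i}$}{B(n,i)}}
\label{mt}

For strictly increasing integer sequences $k=(k_1,\ldots,k_n)$ and
$l=(l_1,\ldots,l_{n-1})$, we write $l\prec k$ if $k_i\le l_i\le k_{i+1}$ for all $i$. A
\emph{Monotone Triangle} (MT) with bottom row $k$ is a chain
$k^{(1)}\prec\cdots\prec k^{(n)}=k$ of such sequences, called its rows. Let $\alpha(k)$ be
the number of these chains.

In the standard correspondence \cite{MRR}, the $i$-th row of the MT of an ASM lists the
columns whose top $i$ entries have sum $1$. Turn a VSASM of order $2n+1$ clockwise by a
right angle. Every column is now a palindrome with sum $1$, so its middle entry is odd.
Hence the middle row is $(1,-1,\ldots,-1,1)$, and the $n$ rows above it correspond to an
MT with bottom row $(2,4,\ldots,2n)$. Conversely, each such MT gives $n$ rows, which this
middle row and their mirror image complete to an ASM. The only non-zero entry of the last
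column lies in the middle row, and so column $2n$, the former second row, has no $-1$
above the middle row. Therefore $B_{n,i}$ counts the MTs with bottom row
$(2,4,\ldots,2n)$ in which $2n$ occurs precisely in the rows $i,i+1,\ldots,n$.

This statistic can be detected by moving the last entry of the bottom row; compare the
description by difference operators in \cite[Section~3]{FRi}.

\begin{lemma}
\label{move}
For all integers $r\ge0$, we have
$$
\alpha(2,4,\ldots,2n-2,2n+r)=\sum_{i=1}^{n}B_{n,i}\binom{r+n-i}{n-i}.
$$
\end{lemma}

\begin{proof}
In an MT counted on the left, an entry that is not the last of its row is at most $2n-2$.
Lowering all entries greater than $2n$ to $2n$ thus gives an MT with bottom row
$(2,4,\ldots,2n)$. If the latter contains $2n$ precisely in the rows $i,\ldots,n$, then
its preimages correspond to the weakly increasing sequences of length $n-i$ in
$\{2n,\ldots,2n+r\}$, to be placed at the ends of the rows $i,\ldots,n-1$.
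\end{proof}

We abbreviate $z^k=z_1^{k_1}\cdots z_n^{k_n}$ and set $Z_k:=\sym(z^kW_n)$. This is an
antisymmetric Laurent polynomial divided by $\prod_{p<q}(z_q-z_p)$, and hence a Laurent
polynomial. The next lemma is Fischer's operator formula \cite{Fis06}, in the form given
in \cite[Proposition~10.1]{FRi}. The inclusion--exclusion in its proof follows the ideas
of \cite{Fis16,FSA23}.

\begin{lemma}
\label{operator}
If $k_1<\cdots<k_n$, then $\alpha(k)=Z_k(1,\ldots,1)$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so it is enough to show for $n\ge2$ that
\begin{equation}
\label{branch}
\sum_{l\prec k}Z_l(z_1,\ldots,z_{n-1})=Z_k(z_1,\ldots,z_{n-1},1).
\end{equation}
The sum runs over all $l\in\mathbb Z^{n-1}$ such that $k_1\le l_1$, $l_{n-1}\le k_n$ and,
for each $1<i<n$, at least one of $l_{i-1}<k_i\le l_i$ and $l_{i-1}<k_i+1\le l_i$ holds.
Put $b_1=k_1$ and $a_n=k_n+1$. For $1<i<n$, let $(a_i,b_i)$ take the values $(k_i,k_i)$
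and $(k_i+1,k_i+1)$ with sign $+$, and the value $(k_i,k_i+1)$ with sign $-$. We always
have $b_i\le a_{i+1}$. By inclusion--exclusion,
$$
\sum_{l\prec k}z^l=\sum_{a,b}\pm\prod_{i=1}^{n-1}\ \sum_{b_i\le l_i<a_{i+1}}z_i^{l_i}
=\sum_{a,b}\pm\prod_{i=1}^{n-1}
\left(\frac{z_i^{b_i}}{1-z_i}+\frac{z_i^{a_{i+1}}}{z_i-1}\right),
$$
where $\pm$ is the product of the signs. Choose one of the two fractions for each
variable, and then sum over $a$ and $b$.

Suppose that, for some $i$, the second fraction is chosen for $z_{i-1}$ and the first for
$z_i$. The sum over $(a_i,b_i)$ turns $z_{i-1}^{a_i}z_i^{b_i}$ into
$(z_{i-1}z_i)^{k_i}(1-z_i+z_{i-1}z_i)$. After multiplication by $W_{n-1}$, the term is
antisymmetric in $z_{i-1},z_i$, and so it is annihilated by $\sym$.

In each remaining term there is a $j\in\{1,\ldots,n\}$ such that the first fraction is
chosen exactly for $z_1,\ldots,z_{j-1}$. The sum over $a$ and $b$ is then
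$$
\prod_{i=1}^{j-1}\frac{z_i^{k_i}}{1-z_i}\ \prod_{i=j}^{n-1}\frac{z_i^{k_{i+1}+1}}{z_i-1}.
$$
Multiplied by $W_{n-1}$, this is the value of $z^kW_n$ at
$(z_1,\ldots,z_{j-1},1,z_j,\ldots,z_{n-1})$. Summing over $j$ and symmetrizing in
$z_1,\ldots,z_{n-1}$ gives \eqref{branch}.
\end{proof}

\section{From the symmetrizer to determinants}
\label{det}

From now on, let
$$
Y:=z^2-z,\qquad X:=z^{-2}-z^{-1},\qquad v:=z+z^{-1}-2=-XY,
$$
and let $Y_i,X_i,v_i$ be the values at $z=z_i$. The substitution $z\mapsto z^{-1}$
exchanges $X$ and $Y$ and fixes $v$. The factorizations
$Y_q-X_p=(z_q-z_p^{-1})(z_q+z_p^{-1}-1)$ and $v_q-v_p=(z_q-z_p^{-1})(1-z_pz_q^{-1})$ give
\begin{equation}
\label{kernel}
\frac{z_q}{z_p}\cdot\frac{1-z_p+z_pz_q}{z_q-z_p}=\frac{Y_q-X_p}{v_q-v_p},
\end{equation}
and hence
\begin{equation}
\label{U}
U_n:=\prod_{1\le p<q\le n}\frac{Y_q-X_p}{v_q-v_p}=W_n\prod_{i=1}^{n}z_i^{2i-n-1}.
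\end{equation}
For rational functions $f,f_1,\ldots,f_n\in\mathbb Q(z)$, we define
$$
\partial f:=\frac{f(z)-f(z^{-1})}{Y-X},\qquad
[f_1,\ldots,f_n]:=\frac{\det_{1\le i,j\le n}\bigl((\partial f_j)(z_i)\bigr)}
{\prod_{1\le p<q\le n}(v_q-v_p)}.
$$
The empty bracket is $1$. Since $\partial f$ and $v$ are invariant under
$z\mapsto z^{-1}$, \emph{every bracket is invariant under the inversion of each single
variable.} A bracket with $n-1$ entries, taken in the variables other than $z_i$, is
marked by the subscript $\widehat\imath$.

The case $g=1$ of the following lemma is an instance of a formula of Fischer and
Schreier-Aigner \cite[Lemma~4.1]{FSA24}. Its application to VSASMs by way of
\eqref{kernel} is due to Fischer and H\"ongesberg \cite{FH}. We use the same induction as
\cite[Lemma~3.1]{Yan} and carry the factor $g$ through its last step.

\begin{lemma}
\label{symdet}
Let $n\ge1$ and write $F(y):=\prod_{p=1}^{n}(y-X_p)=\sum_{j=0}^{n}c_jy^j$. For every
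Laurent polynomial $g(z)$, we have
\begin{equation}
\label{withg}
\sym\bigl(g(z_n)U_n\bigr)=\sum_{j=0}^{n}c_j\,[Y,Y^2,\ldots,Y^{n-1},gY^j].
\end{equation}
In particular, $\sym U_n=[Y,Y^2,\ldots,Y^n]$.
\end{lemma}

\begin{proof}
The second assertion follows from the first: $c_n=1$, and for $g=1$ and $j<n$ the last
column is zero or repeats an earlier one. By induction, we may assume the second assertion
for $n-1$ variables; it is trivial if there are none. Since $F(X_i)=0$, we have
$$
\sum_{j=0}^{n}c_j\,\partial(gY^j)(z_i)
=\frac{g(z_i)F(Y_i)-g(z_i^{-1})F(X_i)}{Y_i-X_i}=g(z_i)\prod_{p\ne i}(Y_i-X_p).
$$
Expansion along the last column therefore turns the right-hand side of \eqref{withg} into
$$
\sum_{i=1}^{n}g(z_i)\prod_{p\ne i}\frac{Y_i-X_p}{v_i-v_p}
\cdot[Y,\ldots,Y^{n-1}]_{\widehat\imath}\,.
$$
By the induction hypothesis, the $i$-th summand is the contribution of the permutations
with $\sigma(n)=i$ to the left-hand side.
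\end{proof}

\section{The functionals \texorpdfstring{$L_m$}{L(m)}}
\label{functionals}

Put $x:=1-z^{-1}$, so that $z=(1-x)^{-1}$ and $Y=z^2x$. Every Laurent polynomial in $z$
can be expanded as a power series in $x$, and we write $\langle x^j\rangle$ for the
extraction of a coefficient. For $m\ge1$ and $M:=2m-1$, we define numbers $\beta_{m,j}$
and a linear functional $L_m$ on $\mathbb Q[z,z^{-1}]$ by
$$
\beta_{m,j}:=\frac{\binom{M+j}{M}\binom{2M-j}{M}}{\binom{2M}{M}}\quad(0\le j\le M),
\qquad
L_m(f):=\sum_{j=0}^{M}\beta_{m,j}\,\langle x^j\rangle\bigl(z^{-M}f\bigr).
$$
Observe that $\beta_{m,j}=\beta_{m,M-j}$ and $\beta_{m,M}=1$, and that $\beta_{n,i-1}$ is
the first factor in \eqref{formula}.

\begin{lemma}
\label{properties}
The functional $L_m$ has the following properties.
\begin{enumerate}
\item\label{odd} $L_m(f(z^{-1}))=-L_m(f(z))$ for every Laurent polynomial $f$.
\item\label{zero} $L_m(Y^j)=0$ for $1\le j<m$.
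\item\label{diag} $L_m(z^rY^m)=\sum_{i=1}^{m}\beta_{m,i-1}\binom{r+m-i}{m-i}$ for
$r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{odd} Both sides vanish if $f$ is divisible by $(z-1)^{M+1}$. It therefore suffices
to consider $f=z^Mx^i$ with $0\le i\le M$. Then $L_m(f)=\beta_{m,i}$ and
$z^{-M}f(z^{-1})=(-x)^i(1-x)^{2M-i}$, so the claim is that
\begin{equation}
\label{system}
\sum_{j=i}^{M}(-1)^j\binom{2M-i}{j-i}\beta_{m,j}=-\beta_{m,i}.
\end{equation}
As $M$ is odd and $\binom{2M-i}{j-i}\binom{2M-j}{M}=\binom{2M-i}{M}\binom{M-i}{j-i}$, this
is equivalent to
$$
\sum_{j=i}^{M}(-1)^{M-j}\binom{M-i}{j-i}\binom{M+j}{M}=\binom{M+i}{i}.
$$
Both sides are the $(M-i)$-th forward difference of $y\mapsto\binom{y}{M}$ at $y=M+i$.

\eqref{zero} The polynomial $p(x)=z^{-M}Y^j=x^j(1-x)^{M-2j}$ satisfies
$x^Mp(x^{-1})=-p(x)$. Its coefficients of $x^i$ and $x^{M-i}$ are thus opposite, whereas
$\beta_{m,i}=\beta_{m,M-i}$.

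\eqref{diag} We have $z^{r-M}Y^m=x^m(1-x)^{-r-1}$. For $1\le i\le m$, the coefficient of
$x^{2m-i}$ in this series is $\binom{r+m-i}{m-i}$, and $\beta_{m,2m-i}=\beta_{m,i-1}$.
\end{proof}

\begin{proposition}
\label{atone}
If $f_1,\ldots,f_n$ are Laurent polynomials, then $[f_1,\ldots,f_n]$ is regular at
$z_1=\cdots=z_n=1$, and its value there is $\det_{1\le m,j\le n}\bigl(L_m(f_j)\bigr)$.
\end{proposition}

\begin{proof}
There are polynomials $h_j$ with $f_j(z)-f_j(z^{-1})=(z-z^{-1})h_j(v)$. Since
$Y-X=(z-z^{-1})(1+v)$, we have
$$
[f_1,\ldots,f_n]\prod_{i=1}^{n}(1+v_i)
=\frac{\det_{1\le i,j\le n}\bigl(h_j(v_i)\bigr)}{\prod_{p<q}(v_q-v_p)}.
$$
The right-hand side is a polynomial in $v_1,\ldots,v_n$, and the value in question is its
constant term. This is the coefficient of $v_1^0v_2^1\cdots v_n^{n-1}$ in the numerator,
namely $\det_{1\le m,j\le n}(\langle v^{m-1}\rangle h_j)$. On the other hand,
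Lemma~\ref{properties}~\eqref{odd} gives
$$
L_m(f_j)=\sum_{k\ge0}L_m\bigl(\tfrac12(z-z^{-1})v^k\bigr)\,\langle v^k\rangle h_j.
$$
The expansion of $\tfrac12(z-z^{-1})v^k$ starts with $x^{2k+1}$, so $L_m$ maps it to $1$
if $k=m-1$ and to $0$ if $k\ge m$. Hence the matrix $(L_m(f_j))$ is a lower unitriangular
matrix times $(\langle v^{m-1}\rangle h_j)$, and the two determinants agree.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{refined}}{1.1}}
\label{proof1}

Let $r\ge0$ and $k=(2,4,\ldots,2n-2,2n+r)$. By \eqref{U}, we have
$Z_k=(z_1\cdots z_n)^{n+1}\sym(z_n^rU_n)$. Apply Lemma~\ref{symdet} with $g=z^r$ and set
$z_1=\cdots=z_n=1$. All $X_p$ vanish at this point, and so do $c_0,\ldots,c_{n-1}$.
Lemma~\ref{operator} and Proposition~\ref{atone} now show that
$$
\alpha(k)=\det_{1\le m,j\le n}\bigl(L_m(f_j)\bigr),\qquad
(f_1,\ldots,f_n)=(Y,Y^2,\ldots,Y^{n-1},z^rY^n).
$$
This matrix is upper triangular by Lemma~\ref{properties}~\eqref{zero}. Using
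Lemma~\ref{move} on the left and Lemma~\ref{properties}~\eqref{diag} for the last diagonal
entry, we obtain
$$
\sum_{i=1}^{n}B_{n,i}\binom{r+n-i}{n-i}
=\prod_{m=1}^{n-1}L_m(Y^m)\cdot\sum_{i=1}^{n}\beta_{n,i-1}\binom{r+n-i}{n-i}
$$
for all $r\ge0$. The binomial coefficients are polynomials in $r$ of distinct degrees, and
therefore
$$
B_{n,i}=\beta_{n,i-1}\prod_{m=1}^{n-1}L_m(Y^m).
$$
Finally, Lemma~\ref{properties}~\eqref{diag} with $r=0$, the symmetry of the $\beta_{m,j}$
and the Chu--Vandermonde summation yield, with $M=2m-1$,
$$
L_m(Y^m)=\frac12\sum_{j=0}^{M}\beta_{m,j}=\frac{\binom{3M+1}{M}}{2\binom{2M}{M}}
=\frac{(3m-1)(2m-1)!(6m-3)!}{(4m-2)!(4m-1)!}.
$$
This proves \eqref{formula}. \qed

\section{Proof of Theorem \texorpdfstring{\ref{inversion}}{1.2}}
\label{proof2}

Brackets and the $v_i$ are invariant under the inversion of each variable. Thus
Theorem~\ref{inversion} is a consequence of the following formula.

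\begin{proposition}
\label{Rdet}
Let $t\ge1$, $0\le s\le t$ and $n=s+t-1$. Then
$$
R_{s,t}=(v_1\cdots v_n)^s\,
[\,\underbrace{Y^{1-2s},\ldots,Y^{-3},Y^{-1}}_{s},\,
\underbrace{Y,Y^2,\ldots,Y^{t-1}}_{t-1}\,].
$$
\end{proposition}

\begin{proof}
We fix $t$ and use induction on $s$. Since $P_{0,t}=U_{t-1}$, the case $s=0$ is contained
in Lemma~\ref{symdet}. Let $1\le s\le t$, and let $\mathbf f$ be the list in the
proposition without its first member $Y^{1-2s}$. By the definition of $P_{s,t}$, and then
by \eqref{kernel}, $z^3=v/X^2$ and $z^{-1}(1-z^{-1})=v/Y$, we have
$$
\frac{P_{s,t}(z_1,\ldots,z_n)}{P_{s-1,t}(z_2,\ldots,z_n)}
=z_1^{2s-t-1}\prod_{q=2}^{n}\frac{(1-z_q^{-1})(1-z_1+z_1z_q)}{z_q-z_1}
=\Bigl(\frac{v_1}{X_1^2}\Bigr)^{s-1}\prod_{q=2}^{n}\frac{v_q(1-X_1/Y_q)}{v_q-v_1}.
$$
We group the permutations according to $i=\sigma(1)$ and apply the induction hypothesis to
obtain
\begin{equation}
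\label{step}
\frac{R_{s,t}}{(v_1\cdots v_n)^s}=\sum_{i=1}^{n}\frac{X_i^{2-2s}}{v_i}
\prod_{q\ne i}\frac{1-X_i/Y_q}{v_q-v_i}\cdot[\mathbf f]_{\widehat\imath}\,.
\end{equation}
Write $G(y):=y^{1-2s}\prod_{q=1}^{n}(1-y/Y_q)=\sum_{j=1-2s}^{t-s}d_jy^j$, so that
$d_{1-2s}=1$. As $G(Y_i)=0$ and $v_i=-X_iY_i$, we have
$$
\sum_{j=1-2s}^{t-s}d_j\,(\partial Y^j)(z_i)=\frac{G(Y_i)-G(X_i)}{Y_i-X_i}
=\frac{X_i^{2-2s}}{v_i}\prod_{q\ne i}(1-X_i/Y_q).
$$
Hence the right-hand side of \eqref{step} is the expansion of
$\sum_{j=1-2s}^{t-s}d_j\,[Y^j,\mathbf f]$ along the first column.

It remains to see that $[Y^j,\mathbf f]=0$ for $2-2s\le j\le t-1$. This is clear if $j=0$
or if $Y^j$ occurs in $\mathbf f$, which leaves $j=-2k$ with $1\le k\le s-1$. Now
$$
\frac{(1+Y)^3}{Y^2}=\frac{(1+v)^3}{v}
$$
is invariant under $z\mapsto z^{-1}$, so $\partial$ annihilates its $k$-th power.
Consequently, $\partial Y^{-2k}$ is a linear combination, with integer coefficients, of
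the $\partial Y^j$ with $-2k<j\le k$. Since $k\le s-1\le t-1$, induction on $k$ gives
$[Y^{-2k},\mathbf f]=0$.
\end{proof}

\section{Some remarks on the linear equation system of Fischer and Riegler}

Up to a change of indices, \eqref{system} and the symmetry $\beta_{m,j}=\beta_{m,M-j}$ are
the two lines of the linear equation system \cite[(1.6)]{FRi}. Fischer and Riegler already
noted that the right-hand side of \eqref{formula} solves it. The difficult part of their
approach is to show that the numbers $B_{n,i}$ themselves, suitably extended to $i>n$, are
also a solution, and that the solution is unique up to a factor. Our proof needs only the
easy part. The first line of the system says that $L_m$ is odd, the second implies that
$L_m$ annihilates $Y,\ldots,Y^{m-1}$, and together they make the determinant triangular.

To illustrate this, the sequences $(\beta_{m,j})_j$ for $m=1,2,3$ are
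$$
(1,1),\qquad(1,2,2,1),\qquad(1,3,\tfrac{14}{3},\tfrac{14}{3},3,1).
$$
Halving their sums gives the diagonal entries $L_m(Y^m)=1,3,\tfrac{26}{3}$, and so
$(B_{3,1},B_{3,2},B_{3,3})=(3,9,14)$. In general, the case $r=0$ of Section~\ref{proof1}
shows that there are $\prod_{m=1}^{n}L_m(Y^m)$ VSASMs of order $2n+1$, which is
Kuperberg's enumeration \cite{Kup02}.

\end{document}
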